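\documentstyle[prl,aps]{revtex}
\begin{document}

\title{Rectification at the Separatrix of an Underdamped Ratchet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the steady current of a weakly damped particle in a periodic potential and a periodic temperature. For any smooth potential with nondegenerate extrema we prove that it equals $C\sqrt\gamma+o(\sqrt\gamma)$, where $\gamma$ is the friction constant and $C$ is fixed by a boundary layer at the separatrix. The coefficient vanishes if the highest barrier occurs once or twice per period. For every larger number of highest barriers we give an example in which it does not, so that the current is parametrically larger than the known linear one. For a single maximum per period we prove the linear law and obtain its coefficient for a smooth barrier and an arbitrary temperature profile.
\end{abstract}

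A static periodic potential transports Brownian particles if the temperature varies with the same period but out of step with it. This effect was found for overdamped motion \cite{Buttiker,Kampen,Landauer} and has become a standard ratchet model \cite{Reimann}. Inertia has been studied mostly near the overdamped limit or numerically \cite{inertia}, and recently for a traveling temperature wave \cite{Taye}. For weak friction the reference result remains, to our knowledge, that of Blanter and B\"uttiker \cite{BB}. Adapting the expansion of Risken and Vollmer \cite{RV}, they found a current linear in $\gamma$ for one maximum per period and a temperature far below the barrier. Their expansion is formal. It diverges at a smooth barrier top, and was therefore carried out for a sawtooth and expected to hold more generally. Rigorous averaging theory \cite{FW,HP} and its separatrix corrections \cite{Sowers} address the leading-order slow motion, in which there is no current.

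Here we show that the weak-friction law depends on the number $n$ of highest barriers per period. For a general potential the current is given by Eq.~(\ref{root}) and is at most of order $\sqrt\gamma$. This order is attained for every $n\ge3$, see Eq.~(\ref{example}). For a single maximum the current is given by Eq.~(\ref{linear}), which proves the linear law of Ref.~\cite{BB} for smooth barriers and removes the restriction to low temperature. We do not assume that an expansion in $\gamma$ exists. Instead we bound the distance of the true distribution from a trial one, identify the limit of the difference near the separatrix, and insert it into an exact expression for the current.

With the mass and Boltzmann's constant set to one, the stationary distribution $W(x,v)$ obeys Kramers' equation
\begin{equation}\label{FP}
AW=\gamma F_v,\qquad A=v\partial_x-U'(x)\partial_v,\qquad F=T(x)W_v+vW,
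\end{equation}
and the current is $I=\int vW\,dv$. The functions $U$ and $T>0$ are smooth with period $L$, and $U''\ne0$ wherever $U'=0$. The largest value $E_0$ of $U$ is reached at $n$ points $x_1<\dots<x_n$ per period. We call the interval $(x_j,x_{j+1})$ well $j$; it may contain lower barriers. The energy is $E=v^2/2+U$. Variables used as subscripts denote derivatives, those in $E$ being taken at fixed $x$. Superscripts $\pm$ refer to the sign of $v$, and $\lesssim$ means an inequality up to a constant independent of $\gamma$.

Equation (\ref{FP}) is hypoelliptic and controllable, with Lyapunov function $E$. It therefore has a unique normalized solution, which is smooth and positive \cite{RB}. We denote averages over it by $\langle\cdots\rangle$. Testing Eq.~(\ref{FP}) with powers of $E$ shows that all moments of $v$ are bounded uniformly in $\gamma$. Next multiply it by $\Phi'(W)$, where $\Phi$ is $W\ln W$ continued linearly above some level, and integrate with a cutoff in $v$. Removing the cutoff and then raising the level gives $\langle T(\partial_v\ln W)^2\rangle=1$. Hence $\int dx\,\sup_vW\le\int\!\!\int|W_v|\lesssim1$, and for any function $g$
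\begin{equation}\label{sup}
\langle g^2\rangle\lesssim\sup_x\int g^2\,dv .
\end{equation}

Let $\sigma>0$ be a locally Lipschitz trial distribution with $A\sigma=\gamma G_v$, where $\nabla\ln\sigma$ and $G/\sigma$ grow at most polynomially. Put
$$f=W/\sigma,\qquad R=(T\sigma_v+v\sigma-G)/\sigma .$$
The identity just obtained reads $\int\!\!\int F\partial_v\ln W=0$. Testing Eq.~(\ref{FP}) with $\ln\sigma$ gives $\int\!\!\int F\partial_v\ln\sigma=-\int\!\!\int Gf_v$. The difference of the two is $\langle(T\partial_v\ln f+R)\,\partial_v\ln f\rangle=0$, and therefore
\begin{equation}\label{Fisher}
\langle T(\partial_v\ln f)^2\rangle\le\langle R^2/T\rangle .
\end{equation}
This is a kinetic version of a known estimate for elliptic diffusions \cite{BKRS}.

First we construct $\sigma$, starting from the two leading terms of Ref.~\cite{BB}. For each frictionless orbit define
$$a=\int T|v|\,dx,\qquad b=\int|v|\,dx,\qquad \beta=b/a,$$
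with the integrals over the range of $x$ covered by the orbit. Let $P$ be the continuous, normalized function that is constant on orbits and satisfies $P_E=-\beta P$. Set $G_0=TP_v+vP=vP(1-\beta T)$ and
\begin{equation}\label{Q}
Q=P\Pi,\qquad \Pi=\int_{x_-}^x|v|(1-\beta T)\,dx',\qquad W_1={\rm sgn}(v)\,Q_E .
\end{equation}
Here $x_-$ is the left turning point, or $x_1$ if $E>E_0$. The function $\Pi$ vanishes at both ends of the orbit, and $AW_1=\partial_vG_0$. On closed orbits $W_1$ is the solution of this equation with zero time average. It is thus smooth away from the separatrices, including at turning points and minima.

The singularities of $W_1$ follow from
\begin{equation}\label{PiE}
\Pi_E=\int_{x_-}^x\frac{1-\beta T}{|v|}\,dx'-\beta_E\int_{x_-}^xT|v|\,dx',\qquad
a\beta_E=\int\frac{1-\beta T}{|v|}\,dx .
\end{equation}
Near a barrier of height $E_b$ choose a coordinate $y$ with $U=E_b-y^2/2$, and let $\varepsilon=E-E_b$. For smooth $g$, integrating from the turning point (from $y=0$ if $\varepsilon>0$) gives
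$${\rm sgn}(v)\int\frac{g\,dy}{|v|}=g(0)\,t+\int_0^t[g(y(t'))-g(0)]\,dt',\qquad t=\frac12\ln\left|\frac{v+y}{v-y}\right|,$$
where $y(t')$ is $\pm\sqrt{2|\varepsilon|}$ times $\cosh t'$ or $\sinh t'$. Since $y(t')$ grows exponentially, the last integral is bounded, and it has the same limit on the two sides of the separatrix. The gradient of the whole expression is $O(1/r)$, where $r$ is the distance from the separatrix in the $(x,v)$ plane. In particular, if $E$ is at a small distance $d$ from the nearest barrier height, then $|W_1|\lesssim|\ln d|$ and $|\nabla W_1|\lesssim1/d$.

For a single maximum per period these formulas give more. Near the separatrix, $W_1$ and $\nabla G_0$ are sums of a bounded function and of H\"older continuous multiples of $\ln|v\pm y|$. Their mean oscillation over any small disc is thus bounded, and their gradients are $O(1/r)$. To describe the logarithm, we introduce for any $n$ the separatrix velocity $v_*=[2(E_0-U)]^{1/2}$, the coordinate $s=\int_{x_1}^xTv_*\,dx'$, and $P_0=P(E_0)$. For a single maximum, $0<s<a(E_0)$, and Eq.~(\ref{PiE}) yields inside the well
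\begin{equation}\label{log}
W_1^\pm=\pm P_0\Gamma\left(\frac sa-\frac12\right)\ln|\varepsilon|\pm g_1(x)+o(1)
\end{equation}
as $\varepsilon\to0$ from either side. Here $\Gamma=[1-\beta(E_0)T(x_1)]/|U''(x_1)|^{1/2}$.

We take $\sigma=P+\gamma\tilde W_1$, where $\tilde W_1$ is a regularized $W_1$. At high energy $W_1/P=O(|v|)$, so in forming $\sigma$ and $G$ we first cut off $Q$ smoothly at $E\sim\gamma^{-1/2}$. This keeps $\sigma$ positive. By the moment bounds, energies large compared with the barriers then contribute $O(\gamma^2)$ to $\langle R^2\rangle$. Near the separatrices we use two different regularizations.

In case I the potential is arbitrary. Let $\chi(E)$ rise smoothly from 0 at $d=\sqrt\gamma$ to 1 at $d=2\sqrt\gamma$, and set $\tilde W_1={\rm sgn}(v)(\chi Q)_E$. Then $G=\chi G_0$, and
\begin{equation}\label{R}
\sigma R=G_0-G+\gamma(T\partial_v+v)\tilde W_1 .
\end{equation}
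The terms on the right are $O(|v|+\sqrt\gamma\,|\ln\gamma|)$ for $d<2\sqrt\gamma$ and $O(\gamma/d)$ elsewhere. Since $v^2dv=|v|dE$, Eq.~(\ref{sup}) gives $\langle R^2\rangle\lesssim\gamma^{1/2}$.

In case II there is a single maximum per period. Let $\tilde W_1=K*W_1$, where $K(\xi,\zeta)$ is a smooth kernel of unit mass and radius $\sqrt\gamma$, even in each argument. The equation $AW_1=\partial_vG_0$ holds across the separatrix, because $A$ is tangent to it. Commuting $A$ with the convolution, we find
$$G=K*G_0-\partial_x(K_1*W_1)-\int K(\xi,\zeta)[U'(x)-U'(x-\xi)]W_1(x-\xi,v-\zeta)\,d\xi\,d\zeta,$$
where $K_1=\int_\zeta^\infty\zeta'K\,d\zeta'$ has mass $O(\gamma)$. We use the bound on the mean oscillation for $r<2\sqrt\gamma$ and the bound on the gradients for larger $r$. They show that $|G-G_0|$ and $\gamma|\nabla\tilde W_1|$ are $O(\gamma/(r+\sqrt\gamma))$. At fixed $x$, $r$ is comparable to $||v|-v_*|$. Equations (\ref{R}) and (\ref{sup}) now give $\langle R^2\rangle\lesssim\gamma^{3/2}$.

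The two cases can be treated together with the notation
$$\mbox{I:}\quad \nu=0,\ \ \eta=\gamma^{1/4},\ \ \mu=\gamma^{1/2};\qquad\quad
\mbox{II:}\quad \nu=1,\ \ \eta=\gamma^{3/4},\ \ \mu=\gamma .$$
For $|v|$ below any fixed $V$, $\sigma/P\to1$ uniformly, and $\sigma_v$ and $G$ are bounded. By Eq.~(\ref{Fisher}),
\begin{equation}\label{eta}
\langle(\partial_v\ln f)^2\rangle+\langle R^2\rangle+\sup_x\int_{|v|<V}(\gamma\partial_v\tilde W_1)^2dv\lesssim\eta^2 .
\end{equation}
Thus $|f_v|$ and $f|R|$ have integrals $O(\eta)$ over $|v|<V$. As usual in kinetic theory \cite{AAMN}, the dependence on $x$ is controlled by the equation itself, which reads
$$\sigma Af=\gamma\partial_v[\sigma(Tf_v+fR)]+\gamma Gf_v .$$
Multiply it by $g(v)/\sigma$, with $g$ of compact support and $\int vg\,dv=1$, and integrate over $v$. We find that $\int vgf\,dv$ has total variation $O(\eta)$ in $x$. Hence there is a constant $c$ with
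\begin{equation}\label{Poincare}
\int dx\sup_{|v|<V}|f-c|\lesssim\eta .
\end{equation}
Normalization and the moment bounds imply $c\to1$.

Now we turn to the deviation $D=W-c(P+\nu\gamma W_1)$ and its flux $J=F-\nu cG_0$. They satisfy $AD=\gamma J_v$, that is, $D^\pm_x=\gamma J^\pm_E$. At bounded energies
$$J=T\sigma f_v+(f-c)(T\sigma_v+v\sigma)+c\gamma(T\partial_v+v)\tilde W_1+(1-\nu)cG_0 .$$
Consider an energy interval of width $\Lambda$, with $\sqrt\gamma\lesssim\Lambda\le1$. By Eq.~(\ref{sup}), it contributes $O(\Lambda)$ to $\langle v^2\rangle$. The Schwarz inequality and Eqs.~(\ref{eta}), (\ref{Poincare}) then give
\begin{equation}\label{J}
\int dx\int_\Lambda|J^\pm|\,dE\lesssim\eta\sqrt\Lambda+(1-\nu)\Lambda\lesssim\mu\Lambda/\sqrt\gamma .
\end{equation}
For an interval of width $O(\sqrt\gamma)$ around $E_0$, the same computation shows that a distance $l$ around each $x_j$ contributes only $\mu\,O(\sqrt l)+o(\mu)$. The barrier tops therefore carry no flux in the limit. Very high energies contribute uniformly little, by the bounds on $\partial_v\ln W$ and on the moments. The integral of $|J|$ over $E>E_0+1$ is thus $O(1)$ in case I and $o(1)$ in case II.

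In the layer around $E_0$ we use the variable $z=(E-E_0)/\sqrt\gamma$. For a smooth $\psi(z)$ of compact support, define $j_\psi(x)=\int\psi\,(D^+-D^-)\,dz$. Since $D^+=D^-$ at turning points,
\begin{equation}\label{j}
\partial_xj_\psi=-\int\psi_z\,(J^+-J^-)\,dE .
\end{equation}
If $\psi$ is supported in $z>0$, the same holds for each direction separately.

We use the freedom to shift $c$ by $O(\eta)$ to make the average of $D^+$ vanish over one fixed box in the $(x,z)$ plane. Then $D/\mu$ is bounded in $L^1$ on compact subsets of the wells. To see this, write
$$D=\sigma(f-c)+c\gamma(\tilde W_1-\nu W_1).$$
The second term is $O(\mu)$ in the mean, and so is the $z$ derivative of the first, by Eqs.~(\ref{eta}), (\ref{Poincare}). Equations (\ref{J}), (\ref{j}) with $\psi$ supported in $z>0$ connect all values of $x$. With $\psi$ supported in $z<0$ they connect the two directions, because then $j_\psi(x_1)=0$. Consequently $D/\mu P_0$ converges along a subsequence, as a distribution, to some $\tilde w^\pm(s,z)$.

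Let $a_j$ and $b_j$ be the integrals of $Tv_*$ and $v_*$ over well $j$, so that $a_j$ is its length in the coordinate $s$. The jump of $\beta$ at the separatrix is
\begin{equation}\label{p}
p_j=\frac{\sum_ib_i}{\sum_ia_i}-\frac{b_j}{a_j} .
\end{equation}
With $\Theta$ the step function, put $\ell=p_jz\,\Theta(-z)$ in case I, and $\ell^\pm=\pm\Gamma(s/a-1/2)\ln|z|$ in case II. The flux can also be written as
$$J=v(T\partial_E+1)(D+\nu c\gamma W_1)+(1-\nu)cG_0 .$$
By Eq.~(\ref{log}), $\sqrt\gamma J^\pm/\mu P_0$ therefore tends to $\pm Tv_*(\tilde w+\ell)^\pm_z$, up to a term independent of $z$. We obtain
\begin{equation}\label{layer}
\pm\tilde w^\pm_s=(\tilde w+\ell)^\pm_{zz},\qquad \sum_\pm\int\!\!\int[(\tilde w+\nu\ell)^\pm_z]^2\,ds\,dz<\infty .
\end{equation}
The last condition comes from Eq.~(\ref{eta}). It bounds $f_z/(\mu\sqrt f)$ and $\gamma\partial_z\tilde W_1/\mu$ in $L^2(|v|\,dx\,dz)$, independently of the range of $z$, while $f\to1$ in the sense of Eq.~(\ref{Poincare}).

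To find the boundary conditions, test $AD=\gamma J_v$ with functions that, near each $x_j$, vanish for small $|z|$ and are constant along orbits. The barrier tops drop out by the remark after Eq.~(\ref{J}). The result is the weak form of
\begin{equation}\label{glue}
\tilde w^\pm\ \mbox{continuous across each }x_j\ \ (z>0),\qquad
\tilde w^+=\tilde w^-\ \mbox{at both ends of each well}\ \ (z<0).
\end{equation}

For $\ell=0$, Eqs.~(\ref{layer}), (\ref{glue}) have only constant solutions. Indeed, a solution of the heat equation with $\tilde w_z\in L^2$ has locally square integrable values at the ends of the wells and obeys the energy identity \cite{LM}. Multiply by $\tilde w$ and by a cutoff at $|z|\sim z_0$, integrate, and sum over wells and directions. The end terms cancel by Eq.~(\ref{glue}). The cutoff term is $O(\|\tilde w_z\|\,\|\tilde w/z\|_{|z|>z_0})$, which tends to zero as $z_0\to\infty$ by Hardy's inequality. Hence $\tilde w_z=0$, and $\tilde w$ is constant.

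In case I, it follows that $w=\tilde w+\ell$ is, up to a constant, the unique solution of
\begin{equation}\label{BL}
\pm w^\pm_s=w^\pm_{zz},\qquad w^\pm_z-p_j\Theta(-z)\in L^2,
\end{equation}
with the conditions (\ref{glue}). A Fourier series in $s$ shows that $w^\pm$ approach constants exponentially as $z\to\infty$. We define
\begin{equation}\label{Delta}
\Delta=\lim_{z\to\infty}(w^+-w^-),
\end{equation}
a number that depends only on the $a_j$ and $p_j$.

In case II, the reflection $\tilde w^\pm(s,z)\to\tilde w^\mp(a-s,z)$ preserves the equation, the boundary conditions and $\ell$. The difference between $\tilde w$ and its image solves the problem with $\ell=0$. It is constant and odd under the reflection, and so it vanishes:
\begin{equation}\label{mirror}
\tilde w^+(s,z)=\tilde w^-(a-s,z).
\end{equation}
The divergence at the barrier top does produce a layer of order $\gamma$, but this layer has no preferred direction.

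It remains to connect the layer with the current. For $E>E_0$ let $B(E)=W^+-W^-$ at $x=x_1$, so that $I=\int_{E_0}^\infty B\,dE$. From $W^\pm_x=\gamma F^\pm_E$ we have $W^+-W^-=B+\gamma H_E$, where
$$H=2\nu cQ+\tilde H,\qquad \tilde H=\int_{x_1}^x(J^+-J^-)\,dx' .$$
Periodicity and integrability at high energy require $\oint F^\pm dx=0$. Adding these two conditions gives the exact equation
$$aB_E+bB=-\gamma\oint|v|(H_E+TH_{EE})\,dx .$$
Its left side is $aP(B/P)_E$. Define
$$Z(E)=\int_E^\infty P\,dE',\qquad Y=Z/aP,$$
and let $\chi$ now rise from 0 at $z=z_0$ to 1 at $z=2z_0$. An integration by parts yields
\begin{equation}\label{exact}
I=\int_{E_0}^\infty\Big(1-\chi+\chi_E\frac ZP\Big)B\,dE-\gamma\int_{E_0}^\infty dE\,\chi Y\oint|v|(H_E+TH_{EE})\,dx .
\end{equation}

We take $\gamma\to0$ first and $z_0\to\infty$ afterwards. In the part containing $\tilde H$, we move both derivatives onto $\chi Y|v|$. Integrated over $x$, these derivatives are $O(\varepsilon^{-2})$ for $z_0\sqrt\gamma<\varepsilon<1$, where $\varepsilon=E-E_0$, and are bounded for $\varepsilon>1$. Applying Eq.~(\ref{J}) on dyadic intervals of $\varepsilon$ shows that this part is $O(\mu/z_0)+o(\mu)$.

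The part containing $Q$ occurs only in case II, and it converges absolutely without the cutoff. All its terms are $O(\ln^2\varepsilon)$ except one. With $S=\int_{x_1}^xT|v|\,dx'$, that term is $P$ times
$$\oint T|v|\,\Pi_{EE}\,dx=\oint\Big(S-\frac a2\Big)\left[\frac{1-\beta T}{|v|^3}+\frac{2\beta_ET}{|v|}\right]dx .$$
The factor $S-a/2$ tends to opposite values on the two sides of the barrier. The $1/\varepsilon$ singularities therefore cancel and leave $O(\varepsilon^{-1/2})$.

The first integral in Eq.~(\ref{exact}) equals $j_\psi(x_1)$, where $\psi=\sqrt\gamma\,(1-\chi)+\chi_zZ/P$ for $z\ge0$ and is cut off smoothly below $z=0$. By Eqs.~(\ref{J}), (\ref{j}), we may replace $x_1$ by an average over the interior of a well, with an error $O(\mu/z_0)+o(\mu)$. This average, divided by $\mu Z(E_0)$, tends to the average of $\int\chi_z(\tilde w^+-\tilde w^-)\,dz$. In case I it approaches $\Delta$ as $z_0\to\infty$. In case II we choose an average symmetric under $s\to a-s$, and it vanishes by Eq.~(\ref{mirror}).

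Neither limit depends on the subsequence. We have thus shown that, for every potential and temperature of the class considered,
\begin{equation}\label{root}
I=\sqrt\gamma\;\Delta\int_{E_0}^\infty P\,dE+o(\sqrt\gamma),
\end{equation}
and that, for a single maximum per period,
\begin{equation}\label{linear}
I=-2\gamma\int_{E_0}^\infty dE\,Y\oint|v|\,(Q_E+TQ_{EE})\,dx+o(\gamma).
\end{equation}
For $n=1$ we have $p_1=0$ and hence $\Delta=0$. For $n=2$, the reflection about the center of either well in the coordinate $s$ preserves Eq.~(\ref{BL}) and reverses $\Delta$, which again vanishes.

As a first example we take the model of Ref.~\cite{BB},
$$U=(E_0/2)(1-\cos kx),\qquad T=T_0+T_1\cos(kx-\delta),\qquad k=2\pi/L .$$
To first order in $T_1$ we have $Y=1/b$, and only the term with $\sin\delta$ contributes. It gives $\Pi=2T_1\sin\delta\,[|v|^3-(2\varepsilon)^{3/2}]/(3kE_0T_0)$. The terms containing $\varepsilon^{\pm1/2}$ form a total derivative in Eq.~(\ref{linear}) and drop out, so that
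\begin{equation}\label{sine}
\lim_{\gamma\to0}\frac I\gamma=\frac{2L^2T_1\sin\delta}{\pi E_0T_0}\int_{E_0}^\infty\frac{2E-E_0-T_0}{b(E)}\,P\,dE+O(T_1^2).
\end{equation}
Here $P$ is the Boltzmann distribution, and $T_0/E_0$ is arbitrary. For $T_0\ll E_0$ the leading term reduces to $(T_1/2T_0)\,e^{-E_0/T_0}\sin\delta$, the result of Ref.~\cite{BB}.

We continue with $n\ge3$ and show that $\Delta$ need not vanish. Let $a_j=\bar a(1+\alpha_j)$, with small $\alpha_j$ of zero sum. Rescale each well to $0<s<1$, and $z$ and $w$ by $\sqrt{\bar a}$. Then $\pm w^\pm_s=(1+\alpha_j)w^\pm_{zz}$. Let $h$ solve the adjoint problem for equal wells, $\mp h^\pm_s=h^\pm_{zz}$ with the conditions (\ref{glue}). We require $h^\pm\simeq\pm z$ as $z\to\infty$ and exponential decay as $z\to-\infty$. Green's identity gives
\begin{equation}\label{Green}
n\Delta=-\sqrt{\bar a}\,\sum_j\alpha_jX_j,\qquad X_j=\sum_\pm\int\!\!\int_{{\rm well}\ j}w^\pm_zh^\pm_z\,ds\,dz .
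\end{equation}
By the energy identity used above, setting $\alpha_j=0$ at fixed $a_jp_j$ changes $w_z-p_j\Theta(-z)$ by $O(\alpha p)$ in $L^2$. The change decays exponentially for $z>0$. We may therefore compute $X_j$ for equal wells, with an error $O(\alpha^2p)$ in $\Delta$.

For equal wells the problem is of Wiener--Hopf type, as in Mel'nikov's theory of escape \cite{Melnikov}. Take $p_j=pe^{i\theta_j}$, with $\theta_j=q(j+1/2)$ and $q=2\pi/n$. After a Fourier transformation with $e^{i\lambda z}$, the solution in each well is $\hat w^\pm\propto e^{\mp\lambda^2s}$. The two amplitudes are fixed by the values $u_j=ue^{iqj}$ of $(\hat w^+-\hat w^-)/2$ at the barriers. The jump of $(\hat w^++\hat w^-)/2$ across barrier $j$ is then $M_qu_j$, where
$$M_q=2\,\frac{\cosh\lambda^2-\cos q}{\sinh\lambda^2}.$$
Equation (\ref{glue}) requires that $u$ be the transform of a function supported in $z>0$, and $M_qu$ that of a function supported in $z<0$.

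Factorize $M_q=M_q^+(\lambda)M_q^+(-\lambda)$, with $M_q^+$ analytic and free of zeros in the upper half plane and equal to $\sqrt2$ at infinity. Near the origin $M_q^+\simeq2i\sin(q/2)/\lambda$ and $M_0^+\simeq-i\lambda$. The solutions are
$$u=-\frac{p}{\lambda M_q^+},\qquad \hat h^\pm=\pm\frac{i\,e^{\pm\lambda^2(s-1/2)}}{\lambda M_0^+\cosh(\lambda^2/2)} .$$
The inverse transform is taken just below the real axis for $w$ and just above it for $h$. The double poles of $\hat w$ and $\hat h$ at $\lambda=0$ give the prescribed linear growth. The $1/\lambda$ decay at the barriers gives square integrability of the $z$ derivatives. Parseval's formula now yields $X_j=-i\kappa_np\,e^{i\theta_j}$, with
\begin{equation}\label{kappa}
\kappa_n=-\frac{\cos(q/2)}\pi\int_{-\infty}^\infty\frac{d\lambda}{N^+\sinh\lambda^2}
=\frac{2\cos(q/2)}\pi\int_0^\infty\left(\frac1{\lambda^2}-\frac1{\sinh\lambda^2}\right)\frac{\cos\vartheta}{\sqrt N}\,d\lambda .
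\end{equation}
Here $N^+=M_q^+/M_0^+$ has phase $\vartheta$ and squared modulus $N=1+\sin^2(q/2)/\sinh^2(\lambda^2/2)$. The second form uses $\int d\lambda/(\lambda^2N^+)=0$, which follows by closing the contour in the upper half plane.

To see that $\kappa_n>0$, compare $N$ with $N_*=1+4/\lambda^4$, whose factor is $N_*^+=(\lambda^2+2i\lambda-2)/\lambda^2$. Clearly $1\le N\le N_*$. The phase is given by the dispersion relation
$$\vartheta(\lambda)=-\frac1{2\pi}\int_0^\infty\frac{d\ln N(\lambda')}{d\lambda'}\,\ln\left|\frac{\lambda+\lambda'}{\lambda-\lambda'}\right|d\lambda' .$$
For $n\ge3$ we have $\sin^2(q/2)\le3/4$. Furthermore,
$$(1+y^2)\,y\coth y\le(1+y^2)(1+y^2/3)\le1+(4/3)\sinh^2y .$$
With $y=\lambda^2/2$, this gives $0\le-(\ln N)'\le-(\ln N_*)'$. Hence $0\le\vartheta\le\arg N_*^+<\pi$, and $\cos\vartheta\ge(\lambda^2-2)/(\lambda^4+4)^{1/2}$.

The last integrand in Eq.~(\ref{kappa}) is therefore nonnegative for $\lambda>\sqrt2$. For $\lambda<\sqrt2$ it is at least $-\lambda^2(2-\lambda^2)/12$, whose integral is $-2\sqrt2/45>-0.07$. For $\lambda>2$ the bracket exceeds $0.85/\lambda^2$ and $\cos\vartheta/\sqrt N\ge\lambda^2(\lambda^2-2)/(\lambda^4+4)\ge0.4$, so this range contributes at least $0.17$. The integral exceeds $0.1$, and $\kappa_n>0.03$ for all $n\ge3$.

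As an explicit ratchet, take the same sinusoidal temperature as before and $n$ wells of slightly different depth,
\begin{equation}\label{pot}
U=E_0-E_0(1+\alpha\cos kx)^2\sin^2(nkx/2).
\end{equation}
Let $\bar b=2L\sqrt{2E_0}/\pi n$ and $g_n=\cos(\pi/n)/(1-4/n^2)$. To first order in $\alpha$ and $T_1$, we have $\bar a=\bar bT_0$ and
$$\alpha_j=g_n\alpha\cos\theta_j+T_0p_j,\qquad p_j=g_n(T_1/T_0^2)\cos(\theta_j-\delta).$$
Then $X_j=\kappa_ng_n(T_1/T_0^2)\sin(\theta_j-\delta)$, and the term $T_0p_j$ drops out of Eq.~(\ref{Green}). We obtain
\begin{equation}\label{example}
\lim_{\gamma\to0}\frac I{\sqrt\gamma}=\frac{\kappa_ng_n^2}2\,P_0\sqrt{\bar bT_0}\;\frac{T_1}{T_0}\left[\alpha\sin\delta+O(\alpha^2+T_1^2)\right].
\end{equation}
For every $n\ge3$ this is nonzero when $\sin\delta\ne0$ and $0<T_1/T_0\le\alpha\ll1$. The order $\sqrt\gamma$ in Eq.~(\ref{root}) therefore cannot be improved.

Equations (\ref{sine}) and (\ref{example}) have the same dependence on the phase lag, but different origins. In the first, the particle responds to the temperature variation along one orbit, which distorts the distribution by $O(\gamma)$. In the second, each well establishes its own effective temperature $a_j/b_j$. The distributions in the wells then meet at the separatrix with different slopes. Across a layer of width $\sqrt\gamma$, this mismatch produces a distortion of order $\sqrt\gamma$. It drives a current only if the cyclic sequence of wells differs from its mirror image, which takes at least three wells. Since the mobility is of order $1/\gamma$ \cite{RV}, the equivalent driving force is of order $\gamma^{3/2}$ instead of $\gamma^2$.

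The barriers need to be equal only on the scale of the energy exchanged in one passage. The derivation of Eq.~(\ref{root}) is unchanged if $U$ depends on $\gamma$, converges smoothly, and has $n$ top barriers whose heights differ by $o(\sqrt\gamma)$. We have not determined the order of the current for $n=2$, or for $n=1$ with additional lower barriers. In these cases we have proved only that $I=o(\sqrt\gamma)$.

In conclusion, the current of an underdamped thermal ratchet is at most of order $\sqrt\gamma$, with a coefficient fixed by two integrals along the separatrix in each well and by the population of the running states. This order is reached with three or more highest barriers per period. For a single maximum the separatrix layer is mirror symmetric, and the linear law holds for smooth barriers at any temperature.

\end{document}
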